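\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Bounds on the vibrational entropy of anharmonic liquids from the time-dependent mean square displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit integral of the time-dependent mean square displacement is shown to bound the classical vibrational entropy from below. The bound holds for arbitrary interactions, hard cores included. It is exact for every harmonic system, whatever its spectrum, and for no other. It is further shown that (i) in a convex basin the same integral bounds the entropy from above, within $\frac12k_B\ln 6$ per degree of freedom for any number of particles, and its Brownian analog does so within $\frac12k_B\ln 2$. (ii) The lower bound extends to the equilibrium liquid with no definition of basins, and to quantum vibrations up to an explicit correction of order $\hbar^4$. These results bound by measurable quantities the unknown coefficient relating vibrational specific heat to the Debye-Waller factor, and locate the point where the vibrational entropy of a liquid would cross that of the crystal.
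\end{abstract}

\maketitle

The relaxation time $\tau$ of a super-cooled liquid grows by many decades over a narrow range of temperature, the more abruptly the more fragile the liquid. Two quantities follow this growth closely: the size $\la u^2\ra$ of the cage in which a particle vibrates \cite{larini}, and the entropy in excess of that of the crystal \cite{martinez}. The second correlation may mean that the number of accessible configurations governs the dynamics \cite{adam}, or that a stiffening of the liquid governs both \cite{dyre}. To tell these readings apart one must know how much of the entropy is vibrational. Wyart \cite{wyart} related the vibrational specific heat per particle to the cage size:
\be
\label{wy}
C_{vib}-\frac{3k_B}{2}=\alpha\,\frac{3k_B}{2}\,\frac{\partial\ln\la u^2\ra}{\partial\ln T}
\ee
His derivation treats each configuration as a harmonic solid. The coefficient $\alpha$ equals one if cooling multiplies all frequencies by the same factor. Otherwise it depends on how each mode shifts, and a model of the Boson peak placed it between $1/5$ and $1$. He argued from Eq.(\ref{wy}) that vibrations can explain why the jump of specific heat grows with fragility, and why the Kauzmann temperature $T_K$ lies near the Vogel-Fulcher temperature $T_0$.

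Neither $\alpha$ nor the harmonic approximation is controlled, and other routes to the vibrational entropy leave similar gaps. Gaussian estimates built on the covariance of the displacements are upper bounds \cite{morris}. For convex potentials their error per degree of freedom is bounded \cite{klartag}, and its largest value was recently shown to be $\frac12k_B\ln(2\pi/e)\approx0.42\,k_B$ \cite{openai}. They require however the whole covariance matrix. The known inequality between entropy and diffusion \cite{sorkin} is also an upper bound. In practice the measured spectrum is inserted in the harmonic formula \cite{phillips}, in liquids often after a diffusive part is removed \cite{lin}. This is justified to lowest order in anharmonicity \cite{hui}. Schlitter and Massarczyk \cite{schlitter} proposed that the harmonic formula always underestimates the entropy, arguing from a model that switches between two harmonic states. In this Letter that inequality is proved for arbitrary classical interactions, and a matching upper bound is derived for convex basins. The outcome is a relation between entropy and mean square displacement that needs neither harmonicity nor the coefficient $\alpha$.

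Consider a system confined to one basin of its potential energy $U$, possibly by reflecting walls, with $n=3N$ coordinates $R_a$ of masses $m_a$. Set $x_a=R_a\sqrt{m_a/k_BT}$ and $V=U/k_BT$. The velocities $v_a=\dot x_a$ are then independent Gaussians of unit variance, and Newton's equation reads $\dot v=-\nabla V$. The positions have a density $\mu\propto e^{-V}$, assumed to have a finite variance and a finite entropy $h=-\int\mu\ln\mu$. The vibrational entropy per degree of freedom, in units of $k_B$, is:
\be
\label{s}
s=1+\ln\frac{k_BT}{\hbar}+\frac hn-\frac12\ln(2\pi e)
\ee
A Gaussian maximizes $h$ at fixed $w=\sum_a{\rm Var}(x_a)/n$, so $s$ is at most:
\be
\label{cage}
s_{cage}=1+\ln\frac{k_BT\sqrt w}{\hbar}
\ee
For equal masses $w=m\la u^2\ra/3k_BT$, and Eq.(\ref{cage}) is the upper bound of \cite{wyart}, which gives $\alpha=1$. Its error can be arbitrarily large. In a harmonic basin where a small fraction $f$ of the modes has frequency $f\omega_0$ and the rest $\omega_0$, it is about $\frac12\ln(1/f)$.

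The missing information lies in the approach to the plateau. Define the exact spectra $g_a$ by $\la v_a(t)v_a(0)\ra=\int\cos(\omega t)\,g_a(d\omega)$. They are probability measures on $\omega\geq0$. Let $\la\cdot\ra_a$ denote averages over $g_a$, and $\la\cdot\ra_\omega$ averages over $g=\sum_ag_a/n$. The reduced mean square displacement is:
\be
M(t)=\frac{\la|x(t)-x(0)|^2\ra}{n}=\Big\la\frac{2(1-\cos\omega t)}{\omega^2}\Big\ra_\omega
\ee
The harmonic formula evaluated on $g$ is a linear functional of this curve:
\begin{align}
\label{dyn}
s_{dyn}&\equiv1+\Big\la\ln\frac{k_BT}{\hbar\omega}\Big\ra_\omega=\ln\frac{k_BTt_0}{\hbar}+\gamma_E-\frac12\notag\\
&\quad+\int_0^\infty\Big[\frac{M(t)}{t^2}-\Theta(t_0-t)\Big]\frac{dt}{t}
\end{align}
Here $t_0$ is arbitrary, $\Theta$ is the step function and $\gamma_E$ is Euler's constant. The second form follows from $\int_\epsilon^\infty2(1-\cos\xi)\,\xi^{-3}d\xi=\frac32-\gamma_E-\ln\epsilon+o(1)$. The main result has two parts.

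(i) For any basin and any interaction:
\be
\label{main}
s_{dyn}\leq s\leq s_{cage}
\ee
The first inequality requires only a stationary motion in which $x$ is the time integral of $v$, and $v$ is Maxwellian and independent of $x$ at equal times. It thus covers hard cores and Langevin thermostats. For Newtonian dynamics it is an equality if and only if the basin is harmonic. By Jensen's inequality it improves on Stam's bound \cite{stam}, in which all modes are given the Einstein frequency $\la\omega^2\ra_\omega^{1/2}$ and which is empty for hard spheres.

(ii) Let the basin be a bounded convex region with smooth walls, on whose closure $V$ is smooth and convex. Then for Newtonian dynamics:
\be
\label{conv}
s_{dyn}\leq s\leq s_{dyn}+\tfrac12\ln6
\ee
The constant depends neither on $n$, nor on the shape of the basin, nor on the softness of its modes. This case includes the polytope explored by hard spheres near jamming \cite{salsburg}, with its edges rounded on a scale as small as one likes.

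Brownian dynamics, as for colloids, gives a better constant. Let $-A=\nabla^2-\nabla V\cdot\nabla$ be its generator, with reflecting walls. Let $\nu_a(d\lambda)$ be $\lambda$ times the spectral measure of $A$ in the function $x_a$. It has unit mass, and $M(t)=\la2(1-e^{-\lambda t})/\lambda\ra_\lambda$, the average being over $\sum_a\nu_a/n$. Define $s_B$ by the first form of Eq.(\ref{dyn}) with $\omega=\sqrt\lambda$. It too is measurable, since $\la\ln\lambda t_0\ra_\lambda=1-\gamma_E-\int_0^\infty[M/2t-\Theta(t_0-t)]\,dt/t$. Under the hypotheses of (ii):
\be
\label{brown}
s_B\leq s\leq s_B+\tfrac12\ln2
\ee
This window, $0.35$, comes from a single curve, yet it is narrower than the optimal window $0.42$ of the full covariance matrix \cite{openai}.

To derive these bounds, blur an equilibrium configuration into $y=x+z/\sqrt\kappa$, where $z$ is an independent standard Gaussian vector. Given $y$, the positions are distributed with the potential $V_y=V+\kappa|x-y|^2/2$, as if tethered to $y$ by springs of stiffness $\kappa$. Let $\bar x(y)$ be their mean, and let ${\cal E}_a=\la(x_a-\bar x_a)^2\ra$ and ${\cal E}=\sum_a{\cal E}_a/n$. Let $h_\kappa$ be the conditional entropy of $x$ given $y$. It obeys $\partial_\kappa h_\kappa=-n{\cal E}/2$ \cite{guo} and tends to $h$ as $\kappa\to0$. Moreover $h_\kappa=\frac n2\ln(2\pi e/\kappa)+h-h(y)$, and the entropy $h(y)$ of $y$ tends to $h$ as $\kappa\to\infty$. Therefore:
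\be
\label{immse}
\frac{h_\kappa}{n}=\frac12\ln\frac{2\pi e}{\kappa}+\frac12\int_\kappa^\infty\Big[{\cal E}(\kappa')-\frac1{\kappa'}\Big]d\kappa'
\ee
It suffices to compare $\cal E$, a static property of the tethered system, with the dynamics of the untethered one.

The functions $1,z_1,\dots,z_n$ are orthonormal. Denoting by $\la\cdot\ra_z$ the average at fixed $x$, Bessel's inequality gives for any $F$:
\be
\label{bessel}
\la|F|^2\ra_z\geq|\la F\ra_z|^2+\sum_i|\la z_iF\ra_z|^2
\ee
Take $F=x_a-\bar x_a(y)$ and set $\phi(x)=\la\bar x_a\ra_z$, which is smooth because $\bar x$ grows at most linearly. A Gaussian integration by parts gives $\la z_iF\ra_z=-\partial_i\phi/\sqrt\kappa$, whence:
\be
\label{bias}
{\cal E}_a\geq\la(x_a-\phi)^2\ra+\kappa^{-1}\la|\nabla\phi|^2\ra
\ee
This is the Cram\'er-Rao inequality for a biased estimator, used in this form in \cite{young}.

Now follow $r=x_a-\phi(x)$ and $b=v\cdot\nabla\phi$ along a trajectory. Both are stationary and square integrable, and $v_a=\dot r+b$. Since $v$ is Maxwellian and independent of $x$, one has $\la b^2\ra=\la|\nabla\phi|^2\ra$. The Fourier components obey $\hat v_a=i\omega\hat r+\hat b$. The Cauchy-Schwarz inequality then gives $|\hat v_a|^2\leq(\omega^2+\kappa)(|\hat r|^2+|\hat b|^2/\kappa)$, an inequality between spectral measures. Dividing by $\omega^2+\kappa$, integrating, and using Eq.(\ref{bias}):
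\be
\label{low}
{\cal E}_a\geq\Big\la\frac1{\omega^2+\kappa}\Big\ra_a
\ee
Let $s_\kappa$ be given by Eq.(\ref{s}) with $h_\kappa$ in place of $h$. Inserting Eq.(\ref{low}) in Eq.(\ref{immse}) yields:
\be
\label{teth}
s_\kappa\geq1+\Big\la\ln\frac{k_BT}{\hbar\sqrt{\omega^2+\kappa}}\Big\ra_\omega
\ee
The limit $\kappa\to0$ is Eq.(\ref{main}).

If $s=s_{dyn}$, Eq.(\ref{bessel}) must be an equality for almost every $\kappa$, so $\bar x(y)$ is affine. Since $\bar x=y+\nabla\ln p(y)/\kappa$, with $p$ the density of $y$, the vector $y$ is Gaussian, and then so is $x$. Conversely, for Newtonian motion in a harmonic basin $g$ is the density of normal modes and $s=s_{dyn}$. This proves (i). For Brownian dynamics the spectral theorem gives:
\be
\label{min}
\min_\phi\Big[\la(x_a-\phi)^2\ra+\frac{\la|\nabla\phi|^2\ra}{\kappa}\Big]=\int\frac{\nu_a(d\lambda)}{\lambda+\kappa}
\ee
so that Eqs.(\ref{immse},\ref{bias}) imply $s\geq s_B$.

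For (ii) an upper bound on ${\cal E}_a$ is needed. For a smooth vector field $W$ tangent to the walls, write $D_VW=\nabla\cdot W-W\cdot\nabla V$. Two integrations by parts give the Bochner-Reilly identity \cite{reilly}:
\begin{align}
\label{boch}
\la(D_VW)^2\ra&=\la\partial_iW_j\,\partial_jW_i\ra+K(W)\\
K(W)&=\la W_iW_j\partial_i\partial_jV\ra+\oint{\rm II}(W,W)\,\mu\notag
\end{align}
Repeated indices $i,j$ are summed, and II is the second fundamental form of the walls. By convexity both terms of $K$ are pointwise non-negative quadratic forms in $W$.

Following Helffer and Sj\"ostrand \cite{helffer}, solve for each $y$ the Neumann problem $-D_{V_y}\nabla\chi=x_a-\bar x_a(y)$, and set $W=\nabla\chi$. Gradients are always taken in $x$. The variance of $x_a$ given $y$ equals the conditional average of $W_a$, and also that of $(D_{V_y}W)^2$. Write it as twice the first minus the second, apply Eq.(\ref{boch}) with $V_y$, and average over $y$:
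\be
\label{hs}
{\cal E}_a=2\la W_a\ra-\la|\nabla W|^2\ra-\kappa\la|W|^2\ra-\la K(W)\ra_z
\ee
where $|\nabla W|^2=\partial_iW_j\partial_iW_j$. Now let $\bar W(x)=\la W\ra_z$, which is tangent to the walls. It is smooth, because in a bounded basin $W$ and its derivatives grow at most exponentially with $|y|$. Differentiating the Gaussian weight of $y-x$ gives $\partial_i\bar W=\la\partial_iW\ra_z+\sqrt\kappa\,\la z_iW\ra_z$. Eq.(\ref{bessel}) then implies:
\be
|\nabla\bar W|^2\leq2\la|\nabla W|^2\ra_z+2\kappa\big(\la|W|^2\ra_z-|\bar W|^2\big)\notag
\ee
Also $\la K(W)\ra_z\geq K(\bar W)$ by Jensen's inequality. Thus Eq.(\ref{hs}) becomes:
\be
\label{up}
{\cal E}_a\leq2\la\bar W_a\ra-\kappa\la|\bar W|^2\ra-\tfrac12\la|\nabla\bar W|^2\ra-K(\bar W)
\ee
Related comparisons between Gaussian blurring and the operator $A$ appear in \cite{putterman}.

To bring in Newton's equation, consider $\psi=v\cdot\bar W(x)$, a type of observable familiar from the study of kinetic equations \cite{cao}. As $\bar W$ is tangent to the walls, $\psi$ does not jump at collisions. Between them $\dot\psi=v_iv_j\partial_i\bar W_j-\bar W\cdot\nabla V$. Wick's theorem and Eq.(\ref{boch}) give:
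\begin{align}
\la\dot\psi^2\ra&=\la(D_V\bar W)^2\ra+\la\partial_i\bar W_j\partial_j\bar W_i\ra+\la|\nabla\bar W|^2\ra\notag\\
&\leq3\la|\nabla\bar W|^2\ra+K(\bar W)\notag
\end{align}
Furthermore $\la\psi^2\ra=\la|\bar W|^2\ra$ and $\la v_a\psi\ra=\la\bar W_a\ra$. Since $K\geq0$, Eq.(\ref{up}) yields:
\be
\label{six}
{\cal E}_a\leq2\la v_a\psi\ra-\kappa\la\psi^2\ra-\frac{\la\dot\psi^2\ra}{6}\leq\Big\la\frac1{\kappa+\omega^2/6}\Big\ra_a
\ee
The last step completes the square at each frequency. Inserting Eq.(\ref{six}) in Eq.(\ref{immse}) and letting $\kappa\to0$ proves Eq.(\ref{conv}).

For Brownian dynamics, note that by Eq.(\ref{boch}) the last two terms of Eq.(\ref{up}) add up to at most $-\frac12\la(D_V\bar W)^2\ra$. For any $\phi$ one has $\la\bar W_a\ra=\la\bar W\cdot\nabla\phi\ra-\la(x_a-\phi)D_V\bar W\ra$. Completing both squares gives ${\cal E}_a\leq2\la(x_a-\phi)^2\ra+\la|\nabla\phi|^2\ra/\kappa$. Eq.(\ref{min}) turns this into ${\cal E}_a\leq\int\nu_a(d\lambda)/(\kappa+\lambda/2)$, which proves Eq.(\ref{brown}).

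Neither the constants nor the convexity can be dispensed with. A free particle between two walls a distance $d$ apart has a square-wave velocity. Its frequencies are $l\pi|v|/d$ with $l$ odd, and their weights are $8v^2/\pi^2l^2$. Summing gives $s-s_{dyn}\approx0.43$, and likewise $s-s_B\approx0.065$. Without convexity, replacing a basin by disjoint copies of itself raises $s$ at will and leaves $g$ unchanged.

In a liquid, identifying the measured $M(t)$ with that of a confined basin is a physical assumption, resting on the weight $t^{-3}$ that Eq.(\ref{dyn}) gives to late times. It can be avoided, since Eq.(\ref{teth}) holds for the equilibrium liquid in its container, diffusion included. There $s_\kappa$ is a vibrational entropy of the Frenkel-Ladd type \cite{frenkel}, defined at the resolution $\ell=\sqrt{k_BT/m\kappa}$. Subtracting the right side of Eq.(\ref{teth}) from the total entropy can therefore only overestimate the configurational entropy at that resolution.

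The total entropy is bounded as well. For identical particles it is $s_{liq}=s_\kappa+(I-\ln N!)/n$, where $I=h-h_\kappa$ is the mutual information of $x$ and $y$. Given the unlabeled positions, the $N!$ labelings are equally likely. Hence $I\geq\ln N!-H$, where $H$ is the entropy of the labeling once $y$ is also known. This is at most the sum over $i$ of the uncertainty on which site produced $y_i$, given $y_i$ and the sites. That uncertainty is $\la\ln(1+\sum_{j\neq i}\Lambda_{ij})\ra$, with $\Lambda_{ij}$ the likelihood of site $j$ relative to the true site $i$. The logarithm is at most $\sum_{j\neq i}\sqrt{\Lambda_{ij}}$, and a Gaussian integral gives $\la\sqrt{\Lambda_{ij}}\ra_z=e^{-r_{ij}^2/8\ell^2}$, with $r_{ij}$ the distance between the particles. Thus for every $\ell$:
\be
\label{liq}
s_{liq}\geq1+\Big\la\ln\frac{k_BT}{\hbar\sqrt{\omega^2+\kappa}}\Big\ra_\omega-\frac1n\sum_{i\neq j}\big\la e^{-r_{ij}^2/8\ell^2}\big\ra
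\ee
The last term is small when $\ell$ is well below the particle diameter. Eq.(\ref{liq}) is a rigorous one-sided counterpart of the estimates of \cite{lin}, and uses only $M(t)$ and the pair correlation function.

I now turn to Eq.(\ref{wy}). The bounds survive an average over the basins visited at a given temperature, because $s_{dyn}$ is linear in $g$ and $s_{cage}$ is concave in $w$. If the basins are harmonic, as assumed in \cite{wyart}, $M(t)$ does not depend on $T$ in the glass. Eq.(\ref{dyn}) then gives the jump of vibrational specific heat with no unknown coefficient:
\be
\label{jump}
\Delta C_{vib}=3k_B\int_0^\infty\frac{\partial M(t)}{\partial\ln T}\,\frac{dt}{t^3}
\ee
where the derivative is taken in the liquid. A change of the plateau that sets in only at a time $t$ is thus discounted by $1/t^2$.

In general, define $\delta=s_{cage}-s_{dyn}$, which is measurable, and $\eta=s-s_{dyn}$. Eq.(\ref{main}) says that $0\leq\eta\leq\delta$. Consider two temperatures with $L=\ln(\la u^2\ra_2/\la u^2\ra_1)>0$, and let $\bar\alpha$ be the mean of $\alpha$ with respect to $\ln\la u^2\ra$ between them. Integrating Eq.(\ref{wy}) and using Eq.(\ref{cage}) gives $\bar\alpha=1-2[(\delta_2-\eta_2)-(\delta_1-\eta_1)]/L$. Hence for any interaction:
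\be
\label{alpha}
1-\frac{2\delta_2}{L}\leq\bar\alpha\leq1+\frac{2\delta_1}{L}
\ee
For the convex basins of (ii), $\bar\alpha$ is also within $(\ln6)/L$ of $1-2(\delta_2-\delta_1)/L$. These windows are wide when $L$ is small. However, they show that a single curve measured at $T_2$ limits how far a value $\alpha<1$ can be extrapolated on cooling. Take a harmonic spectrum of the kind used in \cite{wyart}, quadratic below a Boson peak at one fifth of the cutoff and flat above it. It has $\delta\approx0.47$, so $\bar\alpha\leq1/2$ is impossible once $\la u^2\ra$ has dropped by more than a factor $e^{4\delta}\approx6.5$.

Eq.(\ref{main}) applies to the crystal too. If the vibrational entropy of the liquid equals that of the crystal at some temperature, which is the meaning of $T_K$ in \cite{wyart}, then at that temperature:
\be
\label{kauz}
e^{-2\delta_{cr}}\leq\frac{\la u^2\ra}{\la u^2\ra_{cr}}\leq e^{2\delta}
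\ee
For a Debye crystal $\delta_{cr}=\frac12\ln3-\frac13$, and the lower limit is $0.65$. The crossing thus occurs while the cage is still comparable to that of the crystal. If the empirical relation between $\tau$ and $\la u^2\ra$ \cite{larini} is extrapolated that far, Eq.(\ref{kauz}) brackets $\tau(T_K)$, and with it $T_K-T_0$, without appeal to a divergence of the entropy.

It remains to treat vibrations that are not classical. Take $\hbar=k_BT=1$, neglect exchange, and let the Hamiltonian be $p^2/2+V(x)$, with $V$ smooth and bounded below in all space. Let the thermal state $\rho$ have eigenvalues $\rho_l\propto e^{-E_l}$, a finite von Neumann entropy $S$, and finite $\la x^2\ra$ and $\la p^2\ra$. The spectrum $g_a$ now gives the weight $G_{ll'}|x_{a,ll'}|^2$ to the frequency $|E_l-E_{l'}|$, with $G_{ll'}=(\rho_l-\rho_{l'})(E_{l'}-E_l)$. It is normalized by the $f$-sum rule. It is again determined by the mean square displacement, $M(t)=\la2q(1-\cos\omega t)\ra_\omega$, where $q=\coth(\omega/2)/2\omega$.

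Let $s_Q(\omega)=(n_\omega+1)\ln(n_\omega+1)-n_\omega\ln n_\omega$ be the entropy of a quantum oscillator, with $n_\omega=1/(e^\omega-1)$. For $0<\theta<1$ set $c=\theta(1-\theta)$ and:
\be
j_\theta(\omega)=\frac{\sinh\omega}{\omega\,[1+2c(\cosh\omega-1)]}\notag
\ee
Then, in any orthonormal basis of the coordinates:
\begin{align}
\label{quant}
S&\geq\sum_a\big[\la s_Q\ra_a-\epsilon_a\big]\\
\epsilon_a&=\frac12\int_0^1d\theta\,\big[\ln\la j_\theta\ra_a-\la\ln j_\theta\ra_a\big]\notag
\end{align}
The correction $\epsilon_a$ vanishes for a sharp line, so the bound is exact for every harmonic system. Expanding $j_\theta$ at small $\omega$ gives $\epsilon_a\simeq{\rm Var}_a(\omega^2)/720$, which is of order $\hbar^4$. By concavity of the logarithm the bound also holds with each $g_a$ replaced by $g$. For a Debye spectrum at the Debye temperature the correction is then about $10^{-4}$ per degree of freedom.

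To prove Eq.(\ref{quant}), let $\sigma^\kappa$ denote a state $\sigma$ averaged over kicks $e^{ik\cdot x}$, where the $k_a$ are independent centered Gaussians of variance $\kappa$. The quantum de Bruijn identity \cite{konig} for this noise reads:
\be
\label{db}
\partial_\kappa S(\sigma^\kappa)=\frac12\sum_a\int_0^1d\theta\,J_a(\sigma^\kappa)
\ee
Its logarithmic kernel has been resolved here into monotone metrics \cite{petz}. In the eigenbasis of $\sigma$ they are:
\be
J_a(\sigma)=\sum_{l,l'}\frac{(\sigma_l-\sigma_{l'})^2|x_{a,ll'}|^2}{\theta\sigma_l+(1-\theta)\sigma_{l'}}=\sup_B\frac{|\Tr\,\sigma[B,x_a]|^2}{\|B\|_\sigma^2}\notag
\ee
with $\|B\|^2_\sigma=\theta\,\Tr\,\sigma B^\dagger B+(1-\theta)\,\Tr\,\sigma BB^\dagger$. The second form is the Cauchy-Schwarz inequality. Symmetrizing in $l,l'$ gives $J_a(\rho)=\la j_\theta\ra_a$. The argument has three steps.

First, kicks cannot raise the entropy of $\rho$ too fast. Let $B_k=e^{-ik\cdot x}Be^{ik\cdot x}$, let $\bar B$ be its mean over $k$, and let $\zeta=\Tr\,\rho^\kappa[B,x_a]=\Tr\,\rho[\bar B,x_a]$. The mean of $\|B_k\|^2_\rho$ is $\|B\|^2_{\rho^\kappa}$. The mean of $k_aB_k$ is $i\kappa[\bar B,x_a]$. Since $\|C\|_\rho\geq|\Tr\,\rho C|$ for any $C$, Bessel's inequality gives $\|B\|^2_{\rho^\kappa}\geq\|\bar B\|_\rho^2+\kappa|\zeta|^2$. Moreover $\|\bar B\|^2_\rho\geq|\zeta|^2/J_a(\rho)$, so:
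\be
\label{q1}
J_a(\rho^\kappa)\leq\frac1{\kappa+1/\la j_\theta\ra_a}
\ee

Second, kicks must raise the entropy of a pure state fast enough. Let $\mu(x)=\rho(x,x)$, which is smooth and positive, and let $\sigma$ be the pure state of wave function $\sqrt\mu$. Define $A$ and $\nu_a$ as before, with $-\ln\mu$ in place of $V$. For $\phi$ smooth and compactly supported, take:
\be
B=\tfrac12(p\cdot\nabla\phi+\nabla\phi\cdot p)-i(\theta-\tfrac12)(A\phi)\notag
\ee
On $e^{ik\cdot x}\sqrt\mu$, the operators $B$ and $B^\dagger$ act as multiplication by $k\cdot\nabla\phi+i(1-\theta)A\phi$ and $k\cdot\nabla\phi+i\theta A\phi$ respectively. Hence $\|B\|^2_{\sigma^\kappa}=\kappa\la|\nabla\phi|^2\ra+c\la(A\phi)^2\ra$, while $[B,x_a]=-i\partial_a\phi$. Such $\phi$ form a core for $A$. Optimizing over them and using Eq.(\ref{min}):
\begin{align}
J_a(\sigma^\kappa)&\geq\int\frac{\nu_a(d\lambda)}{\kappa+c\lambda}\notag\\
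&=\inf_\phi\Big[\frac{\la(x_a-\phi)^2\ra}{c}+\frac{\la|\nabla\phi|^2\ra}{\kappa}\Big]\notag
\end{align}
In the energy basis, $\la(x_a-\phi)^2\ra\geq\sum G_{ll'}\,q\,|x_{a,ll'}-\phi_{ll'}|^2$, where terms of zero frequency have been dropped. The $f$-sum rule gives $\la|\nabla\phi|^2\ra=\sum G_{ll'}|\phi_{ll'}|^2$. Minimizing term by term:
\be
\label{q2}
J_a(\sigma^\kappa)\geq\Big\la\frac1{\kappa+c/q}\Big\ra_a
\ee

Third, the kernel of $\rho^\kappa$ is that of $\sigma^\kappa$ multiplied by $\rho(x,x')/\sqrt{\mu(x)\mu(x')}$. This factor is a positive kernel with unit diagonal. Multiplication by it is therefore a unital channel, and $S(\rho^\kappa)\geq S(\sigma^\kappa)$. Integrating Eq.(\ref{db}) with Eqs.(\ref{q1},\ref{q2}), and using $S(\sigma)=0$:
\be
S\geq\frac12\sum_a\int_0^1\!d\theta\Big[\Big\la\ln\Big(1+\frac{\kappa q}{c}\Big)\Big\ra_a-\ln\big(1+\kappa\la j_\theta\ra_a\big)\Big]\notag
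\ee
Since $j_\theta\geq j_{1/2}>0$, one may let $\kappa\to\infty$, and the bracket becomes $\la\ln(q/c)\ra_a-\ln\la j_\theta\ra_a$. Finally $q/(cj_\theta)=(n_\omega+\theta)(n_\omega+1-\theta)/c$, and half the integral of its logarithm over $\theta$ is $s_Q$. This is Eq.(\ref{quant}).

To summarize, the plateau of the mean square displacement bounds the vibrational entropy from above, and the whole curve bounds it from below. In a convex basin the curve fixes it up to a universal constant. A correlation between short-time dynamics and vibrational entropy therefore exists for any classical interaction, and the error made in Eq.(\ref{wy}) by setting $\alpha=1$ over a finite interval is limited by the measurable quantity $\delta$.

Several questions are left open. The constants in Eqs.(\ref{conv},\ref{brown}) are not shown to be optimal: the best ones lie between about $0.43$ and $0.90$, and between about $0.065$ and $0.35$. Basins of molecular glasses need not be convex, and for those only the window of Eq.(\ref{main}) is established. I have no quantum counterpart of Eq.(\ref{conv}), and I do not know whether $\epsilon_a$ can be dropped from Eq.(\ref{quant}), as the proposal of \cite{schlitter} would require. On the experimental side, following $M(t)$ through the end of the ballistic regime, in liquids of different fragility, would give $\delta(T)$. It would then be possible to test whether the stiffening that accompanies the slowing down involves a few soft modes or the whole spectrum.

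\end{document}
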